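\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}\large\bf
A short proof of the non-existence of small backward\\
self-similar solutions for compressible Navier-Stokes equations
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{120mm}
\footnotesize
{\sc Abstract.}
Germain, Iwabuchi and L\'eger proved that small, radially symmetric, backward
self-similar solutions of the compressible Navier-Stokes equations are trivial.
We give a short proof in all dimensions, in which their hierarchy of weighted
energy inequalities is replaced by two arguments at a maximum point. The proof
gives more: the only smallness needed is that of the pressure relative to the
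viscosity, and the threshold is explicit and independent of the thermal
conductivity.
\end{minipage}
\end{center}

\section{Introduction}

\subsection{The model}
A viscous, heat conducting ideal gas in $\mathbb R^d$, $d\geq1$, with density
$\rho$, velocity $u$ and temperature $\theta$, is governed by
\begin{equation}\label{cNS}\tag{cNS}
\begin{cases}
\partial_t\rho+\dv(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla(R\rho\theta)=\dv\tau,\\[1mm]
\partial_t(\rho\mathcal E)+\dv\big((\rho\mathcal E+R\rho\theta)u\big)
 -\kappa\Delta\theta=\dv(\tau u),
\end{cases}
\end{equation}
where $\mathcal E=C_V\theta+\frac12|u|^2$ and
$\tau=\lambda(\dv u)\,{\rm Id}+\mu(\nabla u+\nabla u^T)$. The constants
$R,C_V,\kappa,\mu$ are positive and $2\mu+d\lambda\geq0$. We write
\[
\nu:=2\mu+\lambda
\]
and suppose that $\nu>0$. This is automatic if $d\geq2$, and it is presupposed
by the condition \eqref{GILsmall} below if $d=1$.

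\subsection{Backward self-similar solutions}
These are the solutions of \eqref{cNS} of the form
\[
\rho=P(r),\qquad u=\frac{U(r)}{\sqrt{T-t}}\,\frac{x}{|x|},\qquad
\theta=\frac{\Theta(r)}{T-t},\qquad r=\frac{|x|}{\sqrt{T-t}}.
\]
Let $\D f:=f'+\frac{d-1}{r}f$ be the radial divergence. The pressure, the mass
flux, the specific energy and the effective viscous flux are
\[
p:=RP\Theta,\quad J:=P\Big(\frac r2+U\Big),\quad
E:=C_V\Theta+\frac{U^2}{2},\quad F:=\nu\D U-p .
\]
We have $\frac r2f'=\D(\frac r2f)-\frac d2f$ for any $f$, and the radial viscous
stress is $2\mu U'+\lambda\D U=\nu\D U-2\mu(d-1)U/r$. Hence, for $r>0$, the
system \eqref{cNS} reads
\begin{gather}
\D J=\frac d2P,\label{mass}\\
F'=JU'+\frac12PU,\label{mom}\\
\D\Big(JE-\kappa\Theta'-FU+2\mu(d-1)\frac{U^2}{r}\Big)=\frac{d-2}{2}PE.
\label{energy}
\end{gather}
This is the system of ordinary differential equations of \cite{GIL}, with its
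terms regrouped. By a \emph{profile} we mean a solution with
\[
P\in C^1((0,\infty)),\qquad U,\Theta\in C^2((0,\infty)),\qquad
P\geq0,\qquad\Theta\geq0 .
\]
If $d=1$, solving \eqref{cNS} on $\mathbb R$ also means that there is no source
of mass or energy at $x=0$: the two fluxes under $\D$ in \eqref{mass} and
\eqref{energy} tend to $0$ as $r\to0$. We include this in the definition; it is
implicit in the integrations by parts over $\mathbb R$ in \cite{GIL}. If
$d\geq2$, we impose no condition at the origin.

\subsection{Known results}

\subsubsection{Self-similar solutions of \eqref{cNS}}
Forward self-similar solutions were constructed by Germain and
Iwabuchi~\cite{GI}. In the backward case, the main theorem of Germain, Iwabuchi
and L\'eger \cite[Theorem 1.1]{GIL} concerns profiles such that
\begin{equation}\label{bounded}
P>0\ \text{ almost everywhere},\qquad
P,U,U',\Theta,\Theta'\in L^\infty(0,\infty).
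\end{equation}
It states that there is $\gamma>d$ with the following property. If, in addition,
\begin{equation}\label{GILextra}
U(r)\geq-\beta r\ \text{ for all } r>0,\qquad
\liminf_{r\to\infty}r^{2-\eta}P(r)>0
\end{equation}
for some $0<\beta<\frac12$ and $\eta>0$, and if
\begin{equation}\label{GILsmall}
\sup_{r>0}\Big(\frac{P\Theta}{\min\{\nu,\kappa\}}
+\frac{Pr|U|}{\max\{\nu,\kappa\}}\Big)
\Big(\gamma+\frac\nu\kappa\Big)^{\log\gamma}\ll1,
\end{equation}
then $U\equiv\Theta\equiv0$ and $P$ is constant. Their proof separates the
regimes $\kappa\geq C_V\nu$ and $\kappa\leq C_V\nu$. In each one it combines
$m+2$ weighted energy inequalities for powers of $U$ and $\Theta$, where
$2^{m+1}>d$. We are not aware of another proof.

The same paper excludes finite energy profiles for $d\neq2$ by a separate short
argument \cite[Theorem 1.2]{GIL}, which we do not revisit. For related
non-existence results, see \cite{GIL2} (density-dependent viscosity) and
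Hu~\cite{Hu} (dimension two, square integrable velocity).

\subsubsection{The incompressible case}
Backward self-similar solutions were ruled out by Ne\v{c}as,
R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak~\cite{NRS} in $L^3(\mathbb R^3)$, and by
Tsai~\cite{Tsai} under local energy estimates. Both works rest on a maximum
principle for the head pressure. Our argument is in the same spirit, although
it uses different quantities.

\subsection{Analytical result}
We prove the theorem of \cite{GIL} in the following stronger form.

\begin{thm}\label{main}
Let $d\geq1$, and let $(P,U,\Theta)$ be a profile satisfying \eqref{bounded}. If
\begin{equation}\label{small}
\sup_{r>0}\frac{RP\Theta}{2\mu+\lambda}\leq
\varepsilon:=\frac1{256\,d^2}\min\Big\{1,\frac{C_V}{R}\Big\},
\end{equation}
then $U\equiv\Theta\equiv0$ and $P$ is constant.
\end{thm}

\noindent{\bf Remark.}
\begin{itemize}
\item Theorem~\ref{main} contains \cite[Theorem 1.1]{GIL}, with any $\gamma>d$.
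Indeed, the left-hand side of \eqref{GILsmall} is at least $\sup P\Theta/\nu$, so
\eqref{small} holds as soon as that left-hand side is at most $\varepsilon/R$.
This threshold depends only on $d,R,C_V$. We need neither \eqref{GILextra} nor
any bound on $Pr|U|$.

\item As $r\to\infty$, the proof uses, besides \eqref{small}, only that $U=o(r)$
and that $U',\Theta$ grow at most polynomially. Since \eqref{GILextra} and
\eqref{GILsmall} imply $U=O(r^{1-\eta})$, it also covers the extension to
polynomially growing $U,U'$ mentioned in \cite{GIL}.

\item Nothing is claimed for large pressure. The conjecture of \cite{GIL}, that
no non-trivial profile exists at all, is not settled here.
\end{itemize}

\subsection{Idea of the proof}
A first maximum principle shows that $U/r$ is small. For $d\geq2$, we then
compare $4rF^2$ and $C_VJ\Theta$, which both vanish at the origin. Wherever one
of them is at least as large as all earlier values of both, its own equation
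forces it to grow at an exponential rate. This is incompatible with the
behavior at infinity. Since we take the larger of the two quantities rather than
a sum, only one equation is used at a time, and the diffusion coefficients $\nu$
and $\kappa/C_V$ never have to be balanced.

Several ingredients are borrowed. The effective viscous flux is a classical tool,
see Hoff~\cite{Hoff} and Lions~\cite{Lions}. The function $U-H$ in
Section~\ref{velocity} is the radial form of the effective velocity of
Haspot~\cite{Haspot}. Exponential weights built on $\int_0^rJ$ come from
\cite{GIL}, and so do the divergence forms \eqref{mass} and \eqref{energy},
which are used there for finite energy solutions. The proof below relies on no
result from these works.

\section{Proof of Theorem~\ref{main}}

Dividing $P,\mu,\lambda,\kappa$ by $\nu$ preserves the equations and the
hypotheses. We may therefore assume that $\nu=1$, so that
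\[
\D U=F+p,\qquad 0\leq p\leq\varepsilon .
\]
It suffices to prove that $U\equiv\Theta\equiv0$, since \eqref{mass} then gives
$P'=0$. We use the order preserving operator
\[
\I f(r):=r^{1-d}\int_0^rs^{d-1}f(s)\,ds .
\]
It satisfies $\D\I f=f$, and $\I\D f=f$ if $r^{d-1}f\to0$ as $r\to0$.

\subsection{A bound on the velocity}\label{velocity}
\underline{Step 1}. We begin with the behavior at the origin. We have
$r^{d-1}J\to0$ as $r\to0$, by \eqref{bounded} if $d\geq2$ and by definition if
$d=1$. Thus \eqref{mass} gives $J=\frac d2\I P>0$. In particular $P>0$
everywhere, and
\[
\big(\log(r^{d-1}J)\big)'=\frac{d}{r+2U}.
\]
The logarithm tends to $-\infty$ at the origin, so its derivative is unbounded
there. Hence the limit $U(0+)$, which exists because $U'$ is bounded, is zero.
It follows that $U/r$ and $F$ are bounded, and that $U=\I\D U$.

\medskip
\noindent\underline{Step 2}. We claim that
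\begin{equation}\label{Ubound}
|U(r)|\leq3\varepsilon r\qquad\text{for all }r>0.
\end{equation}
Let $H:=\I p$. Then $0\leq H\leq\varepsilon r/d$, and $H'=p-\frac{d-1}{r}H$
satisfies $|H'|\leq\varepsilon$. It is enough to show that, for $\sigma=\pm1$,
\[
\psi:=\sigma(U-H)-2\varepsilon r\leq0 .
\]
Suppose not. Since $\psi(0+)=0$ and $\psi\to-\infty$ at infinity, $\psi$ has a
positive maximum at some $r>0$. At that point $\psi'=0$ and $\psi''\leq0$. As
$\D\psi=\sigma F-2d\varepsilon$, we find there
\[
\sigma F'=\psi''+\frac{d-1}{r}\psi'-\frac{d-1}{r^2}\psi\leq0 .
\]
At the same point $\sigma U'=2\varepsilon+\sigma H'>0$ and
$\sigma U>2\varepsilon r+\sigma H>0$, so \eqref{mom} gives $\sigma F'>0$. This
contradiction proves \eqref{Ubound}.

From \eqref{mass} and \eqref{Ubound} we obtain
\begin{equation}\label{Jbound}
J'=P\Big(\frac12-(d-1)\frac Ur\Big)\geq0,\qquad
0<\frac{rP}{2J}\leq\frac1{1-6\varepsilon}\leq1+\frac1{4d}.
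\end{equation}
We now fix the weight
\[
W(r):=\delta\int_0^rJ(s)\,ds,\qquad
\delta:=\min\Big\{\frac1{2d^2},\frac{C_V}{4d\kappa}\Big\}.
\]
Since $J$ is positive and non-decreasing, $W$ is increasing and $e^{-W}$ decays
at least exponentially.

\subsection{The case when $d\geq2$}
\underline{Step 1}. Set
\[
X:=4rF^2,\qquad Y:=C_VJ\Theta .
\]
If $X\equiv Y\equiv0$, then $\Theta\equiv0$ and $U=\I(F+p)\equiv0$, as desired.
Suppose this is not so. Both $X$ and $Y$ are $O(r)$ on $(0,\infty)$, so
$e^{-W}\max\{X,Y\}$ tends to zero at the origin and at infinity. It therefore
attains a positive maximum at some $r_0>0$. Put $M:=\max\{X(r_0),Y(r_0)\}>0$.
Since $W$ is increasing,
\begin{equation}\label{record}
X\leq M,\qquad Y\leq M\qquad\text{on }(0,r_0].
\end{equation}
Moreover, if $X(r_0)=M$, then $r_0$ is a maximum point of $e^{-W}X$, and
likewise for $Y$. So one of the following holds at $r_0$:
\begin{equation}\label{alternative}
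\text{(a)}\ \ X=M,\ X'=\delta JM;\qquad\qquad
\text{(b)}\ \ Y=M,\ Y'=\delta JM .
\end{equation}
We will exclude both. Let $b(r):=\frac12\sqrt{M/r}$. On $(0,r_0]$, the bounds
\eqref{Jbound} and \eqref{record} give
\begin{equation}\label{PTheta}
\frac{C_V}2P\Theta=\frac{rP}{2J}\,\frac Yr\leq\Big(1+\frac1{4d}\Big)\frac Mr ,
\end{equation}
and hence, by the choice of $\varepsilon$,
\[
p^2\leq\varepsilon RP\Theta\leq\frac{C_VP\Theta}{256\,d^2}
\leq\frac{M}{64\,d^2r}=\Big(\frac b{4d}\Big)^2 .
\]
Therefore
\begin{equation}\label{bbounds}
|F|\leq b,\qquad p\leq\frac b{4d},\qquad
|\D U|\leq\Big(1+\frac1{4d}\Big)b\qquad\text{on }(0,r_0].
\end{equation}

\medskip
\noindent\underline{Step 2}. The momentum equation excludes (a). Substituting
$U'=F+p-(d-1)U/r$ in \eqref{mom}, we get
\[
\frac{F'}{J}-F=p-\Big(d-1-\frac{rP}{2J}\Big)\frac Ur .
\]
The factor in parentheses has modulus at most $d-1$, by \eqref{Jbound} and
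because $d\geq2$. We estimate $U=\I\D U$ by means of \eqref{bbounds} and
$\I b=\frac{2rb}{2d-1}$. This gives, at $r_0$,
\[
\begin{split}
\Big|\frac{F'}{J}-F\Big|
&\leq\frac b{4d}+\frac{2d-2}{2d-1}\Big(1+\frac1{4d}\Big)b\\
&\leq\Big(1-\frac1{2d-1}+\frac1{2d}\Big)b<\Big(1-\frac1{4d^2}\Big)b .
\end{split}
\]
In case (a) we have $|F|=b$ at $r_0$, so that $FF'>Jb^2/(4d^2)$ there. Then
\[
X'\geq8rFF'>\frac{JM}{2d^2}\geq\delta JM\qquad\text{at }r_0,
\]
which contradicts (a).

\medskip
\noindent\underline{Step 3}. The energy equation excludes (b). By \eqref{mass}
and \eqref{mom}, the kinetic energy satisfies
\[
\D\Big(J\frac{U^2}{2}-FU\Big)=\frac{d-2}{4}PU^2-F\,\D U .
\]
We subtract this from \eqref{energy} and apply $\I$. There is no boundary term,
since the fluxes are bounded near the origin and $d\geq2$. Thus
\[
Y-\kappa\Theta'+2\mu(d-1)\frac{U^2}{r}
=\I\Big(\frac{d-2}{2}C_VP\Theta+F\,\D U\Big).
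\]
By \eqref{PTheta} and \eqref{bbounds}, we have on $(0,r_0]$
\[
\frac{d-2}{2}C_VP\Theta+F\,\D U
\leq\Big(d-2+\frac14\Big)\frac Mr+2b^2=\Big(d-\frac54\Big)\frac Mr .
\]
Since $\mu>0$ and $\I(1/r)=1/(d-1)$, in case (b) we obtain
\[
\kappa\Theta'(r_0)\geq M-\frac{d-\frac54}{d-1}M>\frac M{4d}.
\]
Recalling that $J'\geq0$, we conclude that
\[
Y'\geq C_VJ\Theta'>\frac{C_V}{4d\kappa}JM\geq\delta JM\qquad\text{at }r_0,
\]
which contradicts (b). Both cases of \eqref{alternative} are impossible, and the
theorem is proved for $d\geq2$.

\subsection{The case when $d=1$}
The right-hand side of \eqref{energy} is now non-positive, and the flux vanishes
at the origin. Hence $JE-\kappa\Theta'-FU\leq0$. Since $F=U'-p$, the function
$G:=\kappa\Theta+\frac12U^2$ satisfies $G'\geq JE+pU$. By \eqref{Ubound} and
\eqref{Jbound},
\[
p|U|\leq3\varepsilon R\,rP\Theta\leq12\varepsilon RJ\Theta\leq\frac12JE,
\]
so that $G'\geq\frac12JE\geq\delta JG$. The function $e^{-W}G$ is thus
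non-negative and non-decreasing, and it tends to zero at infinity. Therefore
$G\equiv0$, that is, $U\equiv\Theta\equiv0$. \qed

\end{document}
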